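# Global smooth solutions for the three-dimensional Vlasov–Euler system with injection and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an incompressible perfect fluid in a three-dimensional slab, coupled by drag to particles that are injected at the top and absorbed at the bottom. The model has neither viscosity nor diffusion in velocity, and smooth solutions of such systems were only known for short times. We prove that a stationary rain falling through the fluid at rest is exponentially stable whenever the linearized system has no nondecaying mode. In particular, nearby smooth solutions are global. We verify this spectral condition for every gravity, height and mass loading when the particles enter close to their terminal velocity. We also show that every smooth initial velocity, however large, yields a global smooth solution if the injection is dense and fast enough.

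**Contents**

1. Introduction
2. Main results
3. Exit geometric condition and preliminaries
4. Conditional decay in $L^2$
5. Spectral stability of the stationary rain
6. The bootstrap argument

A. Appendix: the local Cauchy problem

## 1 Introduction

A thin spray is a cloud of droplets of negligible volume fraction moving through a gas. It is classically described by a kinetic equation for the droplets, coupled through a drag force to fluid equations for the gas [18]. At high Reynolds number, viscosity is retained only in the drag law. For an incompressible gas, this leads to the Vlasov–Euler system

$$\partial_t f+v\cdot\nabla_x f+\operatorname{div}_v[(u+G-v)f]=0,\tag{1.1}$$

$$\partial_t u+u\cdot\nabla u+\nabla p=j_f-\rho_f u,\qquad \operatorname{div}u=0.\tag{1.2}$$

The unknowns are the distribution function $f(t,x,v)\ge0$ of the particles, and the velocity $u(t,x)$ and pressure $p(t,x)$ of the fluid. For any function $k$ on phase space we write $\rho_k=\int k\,dv$ and $j_k=\int vk\,dv$. The vector $G=(0,0,-g)$ is the gravity. In these units it is also the terminal velocity of a particle in a fluid at rest.

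We work in the slab
$$\Omega=\mathbb T^2\times(0,H),\qquad \mathbb T^2=\mathbb R^2/(L\mathbb Z)^2,$$
with $x=(x',z)$ and $v=(v',v_3)\in\mathbb R^3$. Its top is $\Gamma=\mathbb T^2\times\{H\}$.

The global theory of sprays has so far relied on adding one of two second-order terms to (1.1)–(1.2).

**Viscous fluids.** With $-\Delta u$ in (1.2), global weak solutions exist [2]. For small data on the torus, $f$ concentrates to a Dirac mass in velocity [10]. Absorbing walls change this picture. Glass, Han-Kwan and Moussa [8] constructed stable regular equilibria in a two-dimensional pipe, for a small injection of particles into a small Poiseuille flow. Ertzbischoff [7] proved the decay of small solutions under gravity in a half-space.

**Perfect fluids with Brownian particles.** With $-\Delta_vf$ in (1.1), the Maxwellian is an equilibrium. Carrillo, Duan and Moussa [4] obtained global classical solutions near it without viscosity; see also [16]. Compressible versions are treated in [6, 12]. The coercivity of the Fokker–Planck operator is essential in these works.

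**Perfect fluids without diffusion.** When both terms are absent, local classical solutions were constructed in the compressible case by Baranger and Desvillettes [1], and by Mathiaud [15] for colliding droplets. Global entropy solutions exist in dimension one [3]. Recent accounts can be found in [12, 16]. We know of no global existence or stability theorem for smooth solutions in dimension two or three.

There is a simple obstruction. Without boundaries, $\|f(t)\|_{L^\infty}=e^{3t}\|f(0)\|_{L^\infty}$, so the only bounded stationary distribution is $f=0$. For $f=0$ one is left with the Euler equations, for which smallness does not help because of scaling.

**Contribution of this article.** We answer positively the question of whether drag alone can produce stable equilibria and global smooth solutions for a three-dimensional perfect fluid. In view of the obstruction above, the particles have to be renewed. We therefore impose

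$$u_3=0\ \text{ on }\partial\Omega,\qquad f=\chi(t)\varphi(v)\ \text{ for }z=H,\ v_3<0,\qquad f=0\ \text{ for }z=0,\ v_3>0.\tag{1.3}$$

The walls are impermeable to the fluid, so that vorticity cannot be carried out of the domain as it is in the inflow problem of Guo and Wang [9].

We now fix the terminology. Let $\mathcal H$ be the space of divergence-free fields in $L^2(\Omega)$ with $u_3=0$ on $\partial\Omega$, and let $\mathbb P$ be the orthogonal projection onto $\mathcal H$. Its kernel is $\nabla H^1(\Omega)$.

**Definition 1.1 (Injection).** A *profile* is a nonzero, nonnegative function $\varphi\in C_c^\infty(\{v_3<0\})$ such that $\int_{\mathbb R^2}v'\varphi(v',v_3)\,dv'=0$ for every $v_3$. A *switch* is a function $\chi\in C^\infty(\mathbb R;[0,1])$ equal to $1$ on $[1,\infty)$.

**Definition 1.2 (Solutions and data).** A solution is *smooth* if it is $C^\infty$ up to the boundary and $f$ has bounded support in $v$ on compact time intervals.

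Let $u_0\in C^\infty(\overline\Omega)\cap\mathcal H$ and $0\le f_0\in C_c^\infty(\overline\Omega\times\mathbb R^3)$. Equation (1.1) and the projection of (1.2) onto $\mathcal H$ determine recursively the formal time derivatives $u^{(n)},f^{(n)}$ at $t=0$. The datum $(u_0,f_0)$ is *compatible* if $f^{(n)}|_{z=H}=\chi^{(n)}(0)\varphi$ for all $n\ge0$.

If $f_0=0$ and $\chi=0$ on $(-\infty,0]$, then every $u_0$ gives a compatible datum.

Transporting $\varphi$ along the trajectories of (1.1) with $u=0$ produces a stationary distribution $\bar f(z,v)$, which we call the *stationary rain*. We write $\bar\rho=\rho_{\bar f}$. Let $a(z,v_3)$ be the time that a particle has spent in the slab, and set
$$F(t,z,v)=\chi\big(t-a(z,v_3)\big)\bar f(z,v).$$
Formulas are given in Section 3.2. The pair $(0,F)$ solves (1.1)–(1.3), and $F(t)=\bar f$ after a finite time.

**Definition 1.3 (Spectral stability).** A profile is *spectrally stable* if, for $\operatorname{Re}\zeta\ge0$, the only complex field $u\in\mathcal H$ satisfying
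$$\zeta u+\mathbb P(\bar\rho u-j_h)=0,\qquad \zeta h+v\cdot\nabla_xh+\operatorname{div}_v[(G-v)h]=-u\cdot\nabla_v\bar f$$
is $u=0$. The second equation is solved along characteristics, with zero incoming data.

## 2 Main results

Roughly speaking, the rain damps the fluid at an exponential rate, and this prevents the formation of singularities. Our first result reduces this property to the linearized problem.

**Theorem 2.1.** *Let $g>0$, let $\varphi$ be a spectrally stable profile, let $\chi$ be a switch, and let $K_0\subset\{v_3<0\}$ be compact. There exist $\varepsilon,\lambda,C>0$ with the following property. Let $(u_0,f_0)$ be a compatible datum such that $\operatorname{supp}f_0\subset\overline\Omega\times K_0$ and*
$$N(0):=\|u_0\|_{H^3(\Omega)}+\|f_0-F(0)\|_{H^3(\Omega\times\mathbb R^3)}\le\varepsilon.$$
*Then (1.1)–(1.3) has a unique global smooth solution with this datum, and*

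$$\|u(t)\|_{H^3}+\|f(t)-F(t)\|_{H^3}\le Ce^{-\lambda t}N(0),\qquad t\ge0.\tag{2.1}$$

The second result verifies the spectral assumption, with no restriction on the amount $\alpha$ of injected particles.

**Theorem 2.2.** *Let $g>0$.*

*(i) Let $H>0$, and let $\psi\in C_c^\infty(B(0,1))$ be nonzero and nonnegative, with $\int v'\psi\,dv'\equiv0$. There is $\theta_0=\theta_0(g,H,\psi)>0$ such that*
$$\varphi(v)=\alpha\,\theta^{-3}\psi\Big(\frac{v-G}{\theta}\Big)$$
*is a spectrally stable profile for all $\theta\in(0,\theta_0]$ and all $\alpha>0$.*

*(ii) For every profile $\varphi$ there is $H_0=H_0(g,\varphi)>0$ such that $\alpha\varphi$ is spectrally stable for all $H\le H_0$ and all $\alpha>0$.*

The third result concerns large fluid velocities in an initially empty slab. It requires no spectral assumption.

**Theorem 2.3.** *Let $g\ge0$ and $H>0$. Let $\varphi$ be any profile and let $\chi$ be a switch vanishing on $(-\infty,0]$. There exist $\Lambda_0,\varepsilon,\lambda,C>0$ with the following property. Let $u_0\in C^\infty(\overline\Omega)\cap\mathcal H$ and*
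$$\Lambda\ge\max\big(\Lambda_0,\ \varepsilon^{-1}\|u_0\|_{H^3}\big).$$
*Then (1.1)–(1.3), with injection $\chi(\Lambda t)\Lambda^{-2}\varphi(v/\Lambda)$ and datum $(u_0,0)$, has a unique global smooth solution, and*
$$\|u(t)\|_{H^3}\le Ce^{-\lambda\Lambda t}\|u_0\|_{H^3},\qquad t\ge0.$$

**Remark 2.4.** For $\chi\equiv1$, Theorem 2.1 is the asymptotic stability of $(0,\bar f)$. If $\chi=0$ on $(-\infty,0]$, then $F(0)=0$, and the theorem applies to $f_0=0$ and every smooth $u_0$ that is small in $H^3$. In Theorem 2.3 the injection involves no feedback: it depends on $u_0$ only through a bound on its norm.

**Remark 2.5.** The constants of Theorem 2.1 depend on the profile, hence on $\alpha$ and $\theta$ in the setting of Theorem 2.2. We do not know whether every profile is spectrally stable. We make no claim about compressible fluids or about the problem without injection.

**Strategy of the proof.** The perturbation $h=f-\bar f$ enters the linearized fluid equation through the force $-\bar\rho u+j_h$. The first term is a friction. The second is the response of the particles to the past motion of the fluid. It has the same size and the same number of derivatives as the first, and there is no viscosity to absorb it. We control it in three steps.

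- *The response has finite memory*, because all particles leave the slab in bounded time. This is an exit geometric condition in the sense of [8]. The use of gravity to enforce it for all small fluid velocities is found in [7]; see also [11] for the Vlasov–Poisson system.

- *The response travels downward.* With the weight $e^{\mu z}$ it therefore has size $O(1/\mu)$. The pressure does carry information upward, but in the vorticity formulation this only creates lower-order terms. The $H^3$ norm is then controlled by the $L^2$ norm, for every profile. Exponential weights are classical for transport problems [5, 17]. The combination of a high-order damping estimate with linear decay in a low norm is used by Mascia and Zumbrun [14] for relaxation shocks.

- *The linearized displacement of the particles is divergence free in $x$.* This follows from incompressibility and from $u_3=0$ on $\Gamma$. It removes $\nabla_v\bar f$, which is singular as $\theta\to0$, from the response. We can then exclude low horizontal frequencies by an energy identity, and high ones by the weight.

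**Organization.**

- Section 3 introduces the exit condition and the reference solution, and computes the traces of $h$ on $\Gamma$.
- Section 4 turns spectral stability into an $L^2$ estimate.
- Section 5 proves Theorem 2.2.
- Section 6 contains the $H^3$ estimate and the proofs of Theorems 2.1 and 2.3.
- The Appendix proves local existence and a continuation criterion.

Throughout, $\|\cdot\|$ denotes the $L^2$ norm on $\Omega$ or on $\Omega\times\mathbb R^3$.

## 3 Exit geometric condition and preliminaries

In order to prove Theorems 2.1 and 2.3 together, we allow $g\ge0$ and replace (1.1) by

$$\partial_t f+v\cdot\nabla_x f+\kappa\operatorname{div}_v[(u+G-v)f]=0,\qquad 0<\kappa\le1.\tag{3.1}$$

### 3.1 The exit condition

**Definition 3.1.** Let $c,r,R>0$ with $g\le R$. The *exit condition* holds with constants $(c,r,R)$ if there is a compact set $\mathcal D$ such that
$$\Gamma\times\operatorname{supp}\varphi\subset\mathcal D\subset\overline\Omega\times\{|v|\le R,\ v_3\le-c\},$$
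and such that every solution of
$$\dot X=V,\qquad \dot V=\kappa(b(t)+G-V),\qquad |b(t)|\le r,$$
starting in $\mathcal D$ stays in $\mathcal D$ until it reaches $z=0$.

Such a trajectory reaches $z=0$ within the time $\tau:=H/c$.

**Lemma 3.2.** *(i) If $g>0$ and $K_0\subset\{v_3<0\}$ is compact, the exit condition holds with $\mathcal D\supset\overline\Omega\times K_0$ and with constants independent of $H$.*

*(ii) If $\operatorname{supp}\varphi\subset\{|v|\le R,\ v_3\le-2c\}$, $R\ge c+g$ and $2\kappa H\le c$, the exit condition holds with constants $(c,c,R)$.*

*Proof.* By Duhamel's formula, $V(t)$ lies in the convex hull of $V(0)$ and $\overline B(G,r)$.

For (i), take $r=g/2$ and $\mathcal D=\overline\Omega\times K$, where $K$ is the convex hull of $K_0\cup\operatorname{supp}\varphi\cup\overline B(G,r)$.

For (ii), take $\mathcal D=\{|v|\le R,\ v_3+2\kappa z\le-c\}$. The bound $|V|\le R$ is preserved by convexity. As long as $X_3\ge0$, the function $y=V_3+2\kappa X_3+c$ satisfies
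$$\dot y=\kappa(b_3-g+V_3)\le\kappa y,$$
so it remains nonpositive. ∎

From now on the exit condition is assumed. Unless stated otherwise, constants denoted by $C$ or implicit in $\lesssim$ depend only on $\Omega,\varphi,\chi,c,r,R$. In particular, they are uniform in $\kappa$ and $g$.

### 3.2 The reference solution

Set $A=v\cdot\nabla_x+\kappa\operatorname{div}_v((G-v)\,\cdot\,)$. Its backward characteristics are

$$X^s=x-sG-\frac{e^{\kappa s}-1}{\kappa}(v-G),\qquad V^s=G+e^{\kappa s}(v-G),\qquad s\ge0.\tag{3.2}$$

Let $\mathcal U$ be the set of $(x,v)\in\overline\Omega\times\mathbb R^3$ for which there is $a\ge0$ with $X_3^a=H$ and $V_3^s<0$ on $[0,a]$. By the implicit function theorem, $\mathcal U$ is relatively open and $a=a(z,v_3)$ is smooth on it, with $\partial_za=1/V_3^a$. We define

$$\bar f=e^{3\kappa a}\varphi(V^a),\qquad F=\chi(t-a)\bar f\qquad\text{on }\mathcal U,\tag{3.3}$$

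and extend both functions by zero.

The support of $\bar f$ is a compact subset of $\mathcal U\cap\mathcal D$, on which $a\le\tau$ and $V_3^a\le-c$. Hence $\bar f$ and $F$ are smooth, and each of their derivatives is bounded uniformly in $\kappa$, $g$ and $t\ge0$. Moreover,
$$A\bar f=0,\qquad(\partial_t+A)F=0,\qquad F(t)=\bar f\quad\text{for }t\ge T_0:=1+\tau.$$

Since $a$ does not depend on $v'$, Definition 1.1 gives $\int v'F\,dv=0$. Thus $j_F$ is vertical and depends only on $(t,z)$. It is a gradient, so $(0,F)$ is a solution. Integrating $A\bar f=0$ in $v$, we also obtain

$$j_{\bar f}=-Je_3,\quad J:=\int|v_3|\varphi\,dv,\qquad\text{hence}\qquad\bar\rho\ge m:=J/R>0.\tag{3.4}$$

The perturbation $h=f-F$ and the velocity satisfy

$$(\partial_t+A+\kappa u\cdot\nabla_v)h=-\kappa u\cdot\nabla_vF,\tag{3.5}$$

$$\partial_tu+u\cdot\nabla u+\nabla q+\rho_Fu=j_h-\rho_hu.\tag{3.6}$$

If $f_0$ is supported in $\mathcal D$ and $|u|\le r$, then $h(t)$ is supported in $\mathcal D$ and vanishes on $\Gamma\times\mathbb R^3$. We set
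$$N_n(t)=\|u(t)\|_{H^n}+\|h(t)\|_{H^n},\qquad N=N_3.$$

### 3.3 Traces and local theory

If $U_3=0$ on $\partial\Omega$, then for $n\ge1$

$$\|U\|_{H^n}\le C_n\big(\|\operatorname{curl}U\|_{H^{n-1}}+\|\operatorname{div}U\|_{H^{n-1}}+\|U\|\big).\tag{3.7}$$

Indeed, $\|\nabla U\|^2=\|\operatorname{curl}U\|^2+\|\operatorname{div}U\|^2$ because the walls are flat. One applies this to horizontal derivatives, and expresses $\partial_zU$ through the curl, the divergence and horizontal derivatives. We also recall that $\mathbb P$ is bounded on every $H^n(\Omega)$.

The normal derivatives of $h$ do not vanish on $\Gamma$, but they can be computed from $u$ alone.

**Lemma 3.3.** *Let $u$ be any smooth field. Let $h$ be a smooth solution of (3.5), supported in $\mathcal D$ and vanishing on $\Gamma\times\mathbb R^3$. Let $\partial^\gamma$ be a derivative in $(t,x,v)$ of order $n$ in $(t,x)$. On $\Gamma\times\mathbb R^3$, the function $\partial^\gamma h$ is a finite sum of terms*
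$$\sigma(t,v)\,\partial_{t,x}^{\beta_1}u_{i_1}\cdots\partial_{t,x}^{\beta_l}u_{i_l},\qquad l\ge1,\qquad\sum_{j=1}^l(1+|\beta_j|)\le n,$$
*where $\sigma$ is independent of $(u,h)$ and $|\sigma|\le C_\gamma\mathbf 1_{|v|\le R}$.*

*Proof.* We argue by induction on the number of $z$-derivatives. If there are none, the trace is zero. Otherwise we differentiate the identity
$$\partial_zh=-\frac1{v_3}\Big(\partial_th+v'\cdot\nabla_{x'}h+\kappa\operatorname{div}_v[(G-v)h]+\kappa u\cdot\nabla_vh+\kappa u\cdot\nabla_vF\Big),$$
recalling that $|v_3|\ge c$ on $\mathcal D$.

All derivatives of $h$ on the right contain fewer $z$-derivatives than $\partial^\gamma$. In the first three terms they have order at most $n$ in $(t,x)$. In the last two terms, a factor $\partial^\beta u$ multiplies a derivative of $h$ or $F$ of order $n-1-|\beta|$ in $(t,x)$. The claim follows. ∎

The next statement is proved in the Appendix.

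**Proposition 3.4.** *Smooth solutions of (3.1), (1.2), (1.3) are determined by their data. A compatible datum with $\operatorname{supp}f_0\subset\mathcal D$ and $\|u_0\|_{L^\infty}<r$ generates a smooth solution on some interval $[0,T]$. If this solution exists on a bounded interval $[0,T^*)$, with $\sup N\le1$ and $\sup\|u\|_{L^\infty}<r$ there, then it extends smoothly beyond $T^*$.*

## 4 Conditional decay in $L^2$

Let $S(s)$ be the evolution operator of $\partial_t+A$ with zero incoming data. Thus $S(s)k=e^{3\kappa s}k(X^s,V^s)$ if the backward characteristic stays in $\Omega$ up to time $s$, and $S(s)k=0$ otherwise. If $k$ is supported in $\mathcal D$, so is $S(s)k$, and the exit condition gives

$$\|S(s)k\|\le e^{3\tau/2}\,\mathbf 1_{s\le\tau}\,\|k\|.\tag{4.1}$$

We define the response operators on $L^2(\Omega)$ by

$$\mathcal K_su=-\kappa\int v\,S(s)(u\cdot\nabla_v\bar f)\,dv,\qquad\mathcal K(\zeta)=\int_0^\tau e^{-\zeta s}\mathcal K_s\,ds.$$

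They satisfy

$$\|\mathcal K_s\|\le C\kappa\,\mathbf 1_{s\le\tau}.\tag{4.2}$$

On the complexification of $\mathcal H$, set $M(\zeta)=\zeta+\mathbb P\bar\rho-\mathbb P\mathcal K(\zeta)$. This is an entire function of $\zeta$. For $\kappa=1$, spectral stability means that $M(\zeta)$ is injective whenever $\operatorname{Re}\zeta\ge0$.

**Lemma 4.1.** *If $M(\zeta)$ is injective for all $\operatorname{Re}\zeta\ge0$, then it is invertible there, and*

$$\sup_{\operatorname{Re}\zeta\ge0}\|M(\zeta)^{-1}\|\le C_0\qquad\text{for some }C_0<\infty.\tag{4.3}$$

*Proof.* We first show that $\mathcal K(\zeta)$ is compact. It commutes with horizontal translations, so we let it act on a mode $e^{ik\cdot x'}\hat u(z)$. In the integral defining it, use $y=X_3^s$ as a variable in place of $s$. On the support of the integrand, $dy/ds=-V_3^s\ge c$.

By (3.2), we obtain an integral operator on $L^2(0,H)$ with kernel
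$$\mathbf 1_{y>z}\int\Psi(z,y,v)\exp\Big(-i\,\frac{e^{\kappa s}-1}{\kappa}\,k\cdot v'\Big)\,dv,\qquad s=s(z,y,v_3)>0.$$
The matrix $\Psi$ is bounded, supported in $|v|\le R$, and independent of $k$. By the Riemann–Lebesgue lemma in $v'$ and dominated convergence, the Hilbert–Schmidt norm of this operator tends to zero as $|k|\to\infty$. Hence $\mathcal K(\zeta)$ is compact.

For $\operatorname{Re}\zeta\ge0$, the operator $\zeta+\mathbb P\bar\rho$ is invertible by (3.4) and the Lax–Milgram lemma. The Fredholm alternative then shows that $M(\zeta)$ is invertible. Its inverse is continuous in $\zeta$. By (4.2), it has norm at most $2/|\zeta|$ for large $|\zeta|$. This proves (4.3). ∎

Whenever (4.3) is assumed, constants may also depend on $C_0$.

**Proposition 4.2.** *Assume (4.3). There is $\lambda\in(0,m/8]$ such that every smooth solution on $[0,T]$, with $T>T_0$ and $f$ supported in $\mathcal D$, satisfies*

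$$\int_{T_0}^Te^{2\lambda t}N_0^2\,dt\lesssim N(T_0)^2+\int_{T_0}^Te^{2\lambda t}N^4\,dt.\tag{4.4}$$

*Proof.* On $\operatorname{Re}\zeta\ge-1$, both $M(\zeta)-\zeta$ and $M'(\zeta)$ are bounded by a constant $C_1$. Let
$$\lambda=\min\big(1,\ m/8,\ (2C_0C_1)^{-1}\big).$$
Neumann series show that $M(\zeta)^{-1}$ exists for $\operatorname{Re}\zeta\ge-\lambda$, and that

$$\|M(\zeta)^{-1}\|\lesssim(1+|\zeta|)^{-1}\qquad\text{there.}\tag{4.5}$$

Move the origin of time to $T_0$, so that $F=\bar f$, and let $I=(0,T-T_0)$. Duhamel's formula for (3.5) gives $h=h_1+h_2$, where
$$h_1(t)=-\kappa\int_0^tS(s)\big(u(t-s)\cdot\nabla_v\bar f\big)\,ds,$$
$$h_2(t)=S(t)h(0)-\kappa\int_0^tS(s)(u\cdot\nabla_vh)(t-s)\,ds.$$
Write $\|k\|_\lambda=\|e^{\lambda t}k\|_{L^2(I;L^2)}$ and $B=N(0)+\|e^{\lambda t}N^2\|_{L^2(I)}$. By (4.1) and Young's inequality,
$$\|h_1\|_\lambda\lesssim\|u\|_\lambda,\qquad\|h_2\|_\lambda\lesssim B.$$

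Equation (3.6) becomes
$$\partial_tu+\mathbb P\Big(\bar\rho u-\int_0^t\mathcal K_su(t-s)\,ds\Big)=\Phi,\qquad\Phi:=\mathbb P(j_{h_2}-\rho_hu-u\cdot\nabla u),$$
and $\|\Phi\|_\lambda\lesssim B$. Extend $\Phi$ by zero outside $I$. This linear Volterra equation has bounded coefficients. It therefore has a unique global solution with initial value $u(0)$, which grows at most exponentially and agrees with $u$ on $I$.

For large $\operatorname{Re}\zeta$, the Laplace transform of this solution is $M(\zeta)^{-1}(u(0)+\widehat\Phi(\zeta))$. By (4.5), this function is holomorphic on $\operatorname{Re}\zeta>-\lambda$, and its $L^2$ norms on vertical lines are bounded by $C(\|u(0)\|+\|\Phi\|_\lambda)$. The Paley–Wiener theorem yields $\|u\|_\lambda\lesssim B$. Hence $\|h\|_\lambda\lesssim B$ as well, which is (4.4). ∎

## 5 Spectral stability of the stationary rain

### 5.1 Short transit times

By (3.4) and (4.2), for $\operatorname{Re}\zeta\ge0$,

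$$\operatorname{Re}\langle M(\zeta)u,u\rangle\ge(m-C\kappa\tau)\|u\|^2.\tag{5.1}$$

If $C\kappa\tau\le m/2$, the Lax–Milgram lemma gives (4.3) with $C_0=2/m$.

*Proof of Theorem 2.2 (ii).* Take $\kappa=1$ and the constants of Lemma 3.2 (i). Since $\bar f$ depends on $z$ and $H$ only through $H-z$, the constant $C$ in (5.1) is uniform for $H\le1$. Thus $m-C\tau>0$ for small $H$. Replacing $\varphi$ by $\alpha\varphi$ multiplies both $m$ and $C$ by $\alpha$. ∎

### 5.2 A formula for the response

The rest of this section proves Theorem 2.2 (i). Here $\kappa=1$, and constants depend only on $g,H,\psi$. Set $\tau=2H/g$ and assume $\theta e^\tau\le g/2$. The exit condition holds with $\mathcal D=\overline\Omega\times\overline B(G,g/2)$ and $(c,r,R)=(g/2,g/2,3g/2)$.

We let $\bar f$, $\bar\rho$ and $\mathcal K$ refer to the case $\alpha=1$. For $|v-G|\le\theta$ and $0\le s\le\tau$, we have $V_3^s\le-g/2$. Hence $a$ is defined on all of $\overline\Omega\times\overline B(G,\theta)$, with $a\le\tau$ and $|\partial_za|\le2/g$.

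Formula (3.3) reads $\bar f=\theta^{-3}e^{3a}\psi(y)$ with $y=e^a(v-G)/\theta$. Consequently
$$\partial_z\bar f=\theta^{-3}e^{3a}\,\partial_za\,\big(3\psi(y)+y\cdot\nabla\psi(y)\big).$$
Together with (3.4), this gives

$$\bar f+|\partial_z\bar f|\le C\theta^{-3}\mathbf 1_{|v-G|\le\theta},\qquad m_0\le\bar\rho\le C,\qquad m_0:=\tfrac13\int\psi\,dv.\tag{5.2}$$

We represent the perturbation by a displacement in phase space, as is classical in plasma physics [13]. For $|v-G|\le\theta$, let

$$\xi(x,v)=\int_0^a(1-e^{-s})e^{-\zeta s}u(X^s)\,ds,\qquad\eta(x,v)=\int_0^ae^{-s}e^{-\zeta s}u(X^s)\,ds.\tag{5.3}$$

**Lemma 5.1.** *For every $u\in\mathcal H$,*

$$\mathcal K(\zeta)u=\int\bar f\,\eta\,dv-\int v\,\xi_3\,\partial_z\bar f\,dv.\tag{5.4}$$

*Proof.* Both sides are continuous in $u\in L^2$, so we may assume that $u$ is smooth. With $D=\zeta+v\cdot\nabla_x+(G-v)\cdot\nabla_v$, we have

$$D\xi=\eta,\qquad D\eta=u-\eta,\qquad\xi=\eta=0\ \text{ on }\Gamma.\tag{5.5}$$

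For fixed $(s,v)$, the map $x\mapsto X^s$ is a translation. Therefore
$$\operatorname{div}_x\xi=\int_0^a(1-e^{-s})e^{-\zeta s}(\operatorname{div}u)(X^s)\,ds+(1-e^{-a})e^{-\zeta a}u_3(X^a)\,\partial_za=0,$$
because $X^a\in\Gamma$. Define
$$h=-\operatorname{div}_x(\bar f\xi)-\operatorname{div}_v(\bar f\eta)=-\xi_3\partial_z\bar f-\operatorname{div}_v(\bar f\eta).$$
This function vanishes on $\Gamma$.

We have $(\zeta+A)(\bar fk)=\bar fDk$ for any $k$. Moreover $A$ commutes with $\operatorname{div}_x$, and for any vector field $Y$,
$$A\operatorname{div}_vY=\operatorname{div}_v(AY)-\operatorname{div}_xY+\operatorname{div}_vY.$$
Using (5.5), we find
$$(\zeta+A)\operatorname{div}_x(\bar f\xi)=\operatorname{div}_x(\bar f\eta),\qquad(\zeta+A)\operatorname{div}_v(\bar f\eta)=u\cdot\nabla_v\bar f-\operatorname{div}_x(\bar f\eta).$$
Thus $(\zeta+A)h=-u\cdot\nabla_v\bar f$, and integration along characteristics gives $\mathcal K(\zeta)u=j_h$. An integration by parts in $v$ yields (5.4). ∎

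Suppose now that the profile with parameters $(\alpha,\theta)$ is not spectrally stable. Dividing the eigenvalue equation by $\alpha$, we find $\operatorname{Re}\zeta\ge0$, $0\ne u\in\mathcal H$ and $q\in H^1(\Omega)$ such that

$$\frac\zeta\alpha u+\nabla q=E,\qquad E:=\mathcal K(\zeta)u-\bar\rho u.\tag{5.6}$$

By translation invariance, we may assume that $u$ and $q$ have a single horizontal frequency $k$.

### 5.3 High horizontal frequencies

**Lemma 5.2.** *There is $k_0=k_0(g,H,\psi)$ such that $|k|\le k_0$.*

*Proof.* Let $w=e^{\mu z}$ with $\mu>0$. The translation $x\mapsto X^s$ raises the height by at least $gs/2$. Minkowski's inequality in (5.3) gives
$$\|w\xi(\cdot,v)\|+\|w\eta(\cdot,v)\|\le\int_0^\tau e^{-\mu gs/2}\,ds\,\|wu\|\le\frac2{\mu g}\|wu\|.$$
By (5.2) and (5.4), we can fix $\mu=\mu(g,H,\psi)$ so that
$$\|w\mathcal K(\zeta)u\|\le\frac{m_0}2\|wu\|.$$
In particular $\|wE\|\le C\|wu\|$.

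To estimate the pressure, take the scalar product of (5.6) with $\nabla(w^2q)$, which is orthogonal to $u$. This gives
$$\|w\nabla q\|^2\le\|wE\|\,\|w\nabla q\|+2\mu\big(\|wE\|+\|w\nabla q\|\big)\|wq\|.$$
Since $|k|\,\|wq\|\le\|w\nabla q\|$, we obtain $\|w\nabla q\|\le3\|wE\|$ when $|k|\ge4\mu$. In that case $\|wq\|\le C|k|^{-1}\|wu\|$.

Next take the real part of the scalar product of (5.6) with $w^2u$. Since $\operatorname{div}(w^2u)=2\mu w^2u_3$, we get
$$m_0\|wu\|^2\le\frac{m_0}2\|wu\|^2+2\mu\|wq\|\,\|wu\|\le\Big(\frac{m_0}2+\frac{C\mu}{|k|}\Big)\|wu\|^2.$$
As $u\ne0$, this bounds $|k|$. ∎

### 5.4 Low horizontal frequencies

*End of the proof of Theorem 2.2 (i).* Let $\langle\cdot,\cdot\rangle_*$ and $\|\cdot\|_*$ refer to $L^2(\bar f\,dx\,dv)$. Testing (5.6) with $u$ and using (5.4), we obtain

$$\operatorname{Re}\langle u-\eta,u\rangle_*\le\Big\|\int v\,\xi_3\,\partial_z\bar f\,dv\Big\|\,\|u\|.\tag{5.7}$$

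We first bound the left side from below. The computation is made for smooth $u$, and the resulting inequalities extend by density. From (5.5) and $A\bar f=0$,
$$\operatorname{Re}\langle u-\eta,\eta\rangle_*=\operatorname{Re}\zeta\,\|\eta\|_*^2+\frac12\int_{z=0}|v_3|\bar f|\eta|^2\,dx'\,dv\ge0.$$
Also, $\eta=\int_0^ae^{-\zeta s}(u-\eta)(X^s,V^s)\,ds$. The flow preserves the measure $\bar f\,dx\,dv$ inside the slab, so $\|\eta\|_*\le\tau\|u-\eta\|_*$. Hence $\|u\|_*\le(1+\tau)\|u-\eta\|_*$, and

$$\operatorname{Re}\langle u-\eta,u\rangle_*\ge\|u-\eta\|_*^2\ge\frac{m_0}{(1+\tau)^2}\|u\|^2.\tag{5.8}$$

We turn to the right side of (5.7). Since $\partial_zu_3=-ik\cdot u'$ and $u_3=0$ on $\Gamma$, the extension $\tilde u_3$ of $u_3$ by zero belongs to $H^1(\mathbb T^2\times(0,\infty))$. By Lemma 5.2, $\|\nabla\tilde u_3\|_{L^2}\le k_0\|u\|$.

For $a<s\le\tau$ the point $X^s$ lies above $\Gamma$. Therefore
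$$\xi_3(x,v)=\int_0^\tau(1-e^{-s})e^{-\zeta s}\,\tilde u_3\big(x-sG-(e^s-1)(v-G)\big)\,ds.$$
It follows that $\|\xi_3(\cdot,v)-\xi_3(\cdot,G)\|\le\tau e^\tau\theta k_0\|u\|$.

Finally, $\int v\,\partial_z\bar f\,dv=0$ by (3.4). Using (5.2), we conclude that
$$\Big\|\int v\,\xi_3\,\partial_z\bar f\,dv\Big\|=\Big\|\int v\,\big(\xi_3(\cdot,v)-\xi_3(\cdot,G)\big)\partial_z\bar f\,dv\Big\|\le C\theta k_0\|u\|.$$
With (5.7) and (5.8), this gives $m_0(1+\tau)^{-2}\le C\theta k_0$. This is false for $\theta\le\theta_0(g,H,\psi)$, whatever the value of $\alpha$. ∎

## 6 The bootstrap argument

We return to the setting of Section 3, with $\kappa\in(0,1]$. Theorems 2.1 and 2.3 will follow from the next statement.

**Proposition 6.1.** *Assume the exit condition and (4.3). There are $\varepsilon,\lambda,C>0$, depending only on $\Omega,\varphi,\chi,c,r,R,C_0$, such that every compatible datum with $\operatorname{supp}f_0\subset\mathcal D$ and $N(0)\le\varepsilon$ generates a unique global smooth solution of (3.1), (1.2), (1.3). This solution satisfies (2.1).*

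### 6.1 Initialization

Let $\delta\in(0,1]$ be so small that $N\le\delta$ implies $\|u\|_{L^\infty}\le r/2$. It will be decreased below. For $N(0)<\delta$, define
$$t^\star=\sup\{T>0:\ \text{a smooth solution exists on }[0,T]\text{ and }N\le\delta\text{ on }[0,T]\}.$$
Proposition 3.4 gives $t^\star>0$. All estimates below are made on $[0,t^\star)$, where $h$ is supported in $\mathcal D$.

We first show that the contribution of the injection boundary is of lower order.

**Lemma 6.2.** *We have $\sum_{|\gamma|\le3}\|\partial_{x,v}^\gamma h\|_{L^2(\Gamma\times\mathbb R^3)}^2\lesssim N_2N$.*

*Proof.* Apply Lemma 3.3 with $n\le3$. Each product contains at most one differentiated factor, and $u$ is bounded. Hence the sum is at most
$$C\sum_{|\beta|\le2}\|\partial_{t,x}^\beta u\|_{L^2(\Gamma)}^2.$$

Recall that $N\le1$. From (3.5) and
$$\partial_tu=\mathbb P(j_h-\rho_Fu-\rho_hu-u\cdot\nabla u),$$
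we get $\|\partial_tu\|_{H^2}+\|\partial_th\|_{H^1}\lesssim N_2$. Differentiating the last equation in time then gives $\|\partial_t^2u\|_{H^1}\lesssim N_2$. Thus the traces containing a time derivative contribute $O(N_2^2)$.

The remaining traces contribute $O(N_2N)$, by the inequality $\|k\|_{L^2(\Gamma)}^2\lesssim\|k\|\,\|k\|_{H^1}$. ∎

### 6.2 Estimates with an exponential weight in height

The following estimate does not use (4.3).

**Lemma 6.3.** *There is a functional $\mathcal E(t)$, with $N^2\lesssim\mathcal E\lesssim N^2$, such that $\mathcal E'\le C\mathcal E$ on $[0,t^\star)$ and*

$$\mathcal E'+\frac m2\mathcal E\le C(N_0^2+N^3)\qquad\text{on }[T_0,t^\star).\tag{6.1}$$

*Proof.* Let $w=e^{\mu z}$ with $\mu\ge1$, and set
$$\|k\|_{n,\mu}^2=\sum_{|\gamma|\le n}\|w\,\partial^\gamma k\|^2,$$
where the derivatives are in $x$, or in $(x,v)$. With $\omega=\operatorname{curl}u$, we write
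$$\mathsf X=\|\omega\|_{2,\mu},\qquad\mathsf Y=\|h\|_{3,\mu},\qquad\mathcal R=N_2N+N^3.$$
Until $\mu$ is fixed, $C$ is independent of $\mu$, while $C_\mu$ may depend on it.

*Step 1: the velocity.* The field $wu$ is tangent to $\partial\Omega$, and
$$\operatorname{curl}(wu)=w\omega+\mu w\,e_3\times u,\qquad\operatorname{div}(wu)=\mu wu_3.$$
Apply (3.7) to $wu$. Every term in which a derivative falls on $w$ contains at most two derivatives of $u$. Hence

$$\|u\|_{3,\mu}\le C\mathsf X+C_\mu N_2.\tag{6.2}$$

*Step 2: the particles.* For $|\gamma|\le3$, equation (3.5) gives
$$\big(\partial_t+v\cdot\nabla_x+\kappa(u+G-v)\cdot\nabla_v\big)\partial^\gamma h=L_\gamma h-\kappa[\partial^\gamma,u\cdot\nabla_v]h-\kappa\,\partial^\gamma(u\cdot\nabla_vF).$$
Here $L_\gamma$ is a differential operator of order $|\gamma|$ with bounded constant coefficients.

The commutator is $O(N^2)$ in $L^2$. To see this, apply the embeddings $H^2(\Omega)\subset L^\infty$ and $H^1(\Omega)\subset L^4$ for fixed $v$, and then integrate in $v$. The last term satisfies $\|w\,\partial^\gamma(u\cdot\nabla_vF)\|\le C\|u\|_{3,\mu}$.

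Multiply the equation by $w^2\partial^\gamma h$ and integrate. Since $v_3\le-c$ on $\mathcal D$, the boundary term at $z=0$ is nonnegative, and
$$\iint w^2\,\partial^\gamma h\;v\cdot\nabla_x\partial^\gamma h\,dx\,dv\ge c\mu\|w\partial^\gamma h\|^2-\frac{e^{2\mu H}}2\int_{\Gamma\times\mathbb R^3}|v_3|\,|\partial^\gamma h|^2.$$
Summing over $\gamma$ and using Lemma 6.2 and (6.2), we obtain

$$\frac12\frac d{dt}\mathsf Y^2+c\mu\mathsf Y^2\le C\mathsf Y^2+C\mathsf X\mathsf Y+C_\mu\mathcal R.\tag{6.3}$$

*Step 3: the vorticity.* The curl of (3.6) is
$$\partial_t\omega+u\cdot\nabla\omega+\rho_F\omega=\operatorname{curl}j_h-\nabla\rho_F\times u+\omega\cdot\nabla u-\operatorname{curl}(\rho_hu).$$
Apply $\partial^\beta$ with $|\beta|\le2$, multiply by $w^2\partial^\beta\omega$, and integrate. The terms are estimated as follows.

- The transport term has no boundary contribution. It equals $-\mu\int u_3w^2|\partial^\beta\omega|^2$, which is bounded in absolute value by $C_\mu N^3$.
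- The commutator $[\partial^\beta,u\cdot\nabla]\omega$ and the derivatives of the last two terms are $O(N^2)$ in $L^2$.
- The terms $[\partial^\beta,\rho_F]\omega$ and $\partial^\beta(\nabla\rho_F\times u)$ are $O(N_2)$ in $L^2$.
- We have $\|\operatorname{curl}j_h\|_{2,\mu}\le C\mathsf Y$.

Since $\rho_F\ge m\mathbf 1_{t\ge T_0}$, it follows that

$$\frac12\frac d{dt}\mathsf X^2+m\mathbf 1_{t\ge T_0}\mathsf X^2\le C\mathsf X\mathsf Y+C_\mu\mathcal R.\tag{6.4}$$

*Step 4: choice of the weight.* Add (6.3) and (6.4), and use
$$2C\mathsf X\mathsf Y\le\frac m2\mathsf X^2+\frac{2C^2}m\mathsf Y^2.$$
Fix $\mu$ so that $c\mu\ge C+2C^2/m+m/2$, and define
$$\mathcal E=\mathsf X^2+\mathsf Y^2+\|u\|^2.$$
By (3.7), $\mathcal E$ is equivalent to $N^2$. Since $\rho_f\ge0$, equation (3.6) gives $\frac d{dt}\|u\|^2\le2\|j_h\|\,\|u\|\lesssim N_0^2$, and $N_0^2\le\mathcal R$.

We conclude that $\mathcal E'\le C\mathcal E$ at all times, and that $\mathcal E'+m\mathcal E\le C\mathcal R$ for $t\ge T_0$. Finally, interpolation gives $N_2N\lesssim N_0^{1/3}N^{5/3}$. Young's inequality then yields (6.1). ∎

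### 6.3 End of the proofs

*Proof of Proposition 6.1.* By Lemma 6.3, $N(t)\lesssim N(0)$ for $t<t^\star$ with $t\le T_0$.

Suppose $T_0<T<t^\star$, and take $\lambda\le m/8$ from Proposition 4.2. Multiply (6.1) by $e^{2\lambda t}$, integrate, and use (4.4) and $N\le\delta$. This gives
$$e^{2\lambda T}\mathcal E(T)+\frac m4\int_{T_0}^Te^{2\lambda t}\mathcal E\,dt\le CN(0)^2+C\delta\int_{T_0}^Te^{2\lambda t}\mathcal E\,dt,$$
with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\le m/4$. Then
$$N(t)\le C_2e^{-\lambda t}N(0)\qquad\text{on }[0,t^\star),$$
for some $C_2\ge1$.

Choose $\varepsilon=\delta/(2C_2)$, so that $N\le\delta/2$ on $[0,t^\star)$. If $t^\star$ were finite, Proposition 3.4 and continuity would extend the solution beyond $t^\star$ with $N\le\delta$. Hence $t^\star=\infty$. ∎

*Proof of Theorem 2.1.* Take $\kappa=1$. Lemma 3.2 (i) provides the exit condition, with $\mathcal D\supset\overline\Omega\times K_0$. Lemma 4.1 provides (4.3). Proposition 6.1 applies. ∎

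*Proof of Theorem 2.3.* Write
$$u=\Lambda\tilde u(\Lambda t,x),\qquad p=\Lambda^2\tilde p(\Lambda t,x),\qquad f=\Lambda^{-2}\tilde f(\Lambda t,x,v/\Lambda).$$
The problem becomes (3.1), (1.2), (1.3) for $(\tilde u,\tilde f)$, with $\kappa=1/\Lambda$, with $G/\Lambda$ in place of $G$, and with the fixed injection $\chi(t)\varphi(v)$. The datum $(u_0/\Lambda,0)$ is compatible, and $N(0)=\|u_0\|_{H^3}/\Lambda$.

Choose $c>0$ and $R\ge c+g$ such that $\operatorname{supp}\varphi\subset\{|v|\le R,\ v_3\le-2c\}$. By Lemma 3.2 (ii), the exit condition holds with constants $(c,c,R)$ for all $\Lambda\ge\max(1,2H/c)$. By (5.1), condition (4.3) holds with $C_0=2/m$ once $\Lambda\ge\Lambda_0$.

Proposition 6.1 therefore applies with constants independent of $\Lambda$. It gives a global solution as soon as $\|u_0\|_{H^3}\le\varepsilon\Lambda$. Returning to the original variables yields the stated decay. ∎

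## A Appendix: the local Cauchy problem

We prove Proposition 3.4. Constants may now depend on the order of differentiation. For an integer $s$, let
$$[k]_s^2=\sum_{|\gamma|\le s}\|\partial^\gamma k(t)\|^2,$$
where time derivatives are included.

For $s\ge3$, set $s'=\max(3,s-1)$. Multiplication maps $H^i(\Omega)\times H^j(\Omega)$ to $L^2(\Omega)$ when $i,j\ge0$ and $i+j\ge2$. Therefore, if $U=U(t,x)$ and $k$ depends on $(t,x)$ or $(t,x,v)$,

$$\|\partial^\beta U\,\partial^\gamma k\|\lesssim[U]_s[k]_{s'}+[U]_{s'}[k]_s\qquad\text{for }|\beta|,|\gamma|\le s,\quad|\beta|+|\gamma|\le s+1.\tag{A.1}$$

Let $\mathcal A_T$ be the set of smooth fields $U$ on $[0,T]\times\overline\Omega$ such that $U(t)\in\mathcal H$, $|U|\le r$, and $\partial_t^nU(0)=u^{(n)}$ for all $n$. Borel's lemma, followed by an application of $\mathbb P$, shows that $\mathcal A_T$ is nonempty for small $T$.

### A.1 Two linear problems

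Fix $U\in\mathcal A_T$. Define $f$ by transporting $f_0$ and $\chi\varphi$ along the characteristics of (3.1), with $U$ in place of $u$. Then $f\ge0$, and $f$ is supported in $\mathcal D$.

To see that $f$ is smooth, extend $U$ and $f_0$ smoothly across the boundary, and let $f^\sharp$ be the smooth solution of the resulting problem without boundary. Near the support of $f$, a backward characteristic either reaches $t=0$ or crosses $\Gamma$ transversally. The crossing time $t_{\rm in}$ and the corresponding point $(X_{\rm in},V_{\rm in})$ depend smoothly on $(t,x,v)$. We have $f=f^\sharp$ in the first case, and
$$f-f^\sharp=e^{3\kappa(t-t_{\rm in})}(\chi\varphi-f^\sharp)(t_{\rm in},X_{\rm in},V_{\rm in})$$
in the second. By compatibility, $\chi\varphi-f^\sharp|_\Gamma$ vanishes to infinite order at $t=0$. The two expressions thus match smoothly across $t_{\rm in}=0$, and $\partial_t^nf(0)=f^{(n)}$.

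Next set $h=f-F$ and $E=j_h-\rho_fU$. Solve
$$\partial_tW_i+U\cdot\nabla W_i+W\cdot\partial_iU=E_i,\qquad W(0)=u_0,$$
along the flow of $U$, which preserves $\overline\Omega$. The left side is the $i$-th component of $\partial_tW+(\operatorname{curl}W)\times U+\nabla(U\cdot W)$. As in the classical Weber formula, $u=\mathbb PW$ is therefore a smooth solution of

$$\partial_tu+\mathbb P\big((\operatorname{curl}u)\times U\big)=\mathbb PE,\qquad u(0)=u_0.\tag{A.2}$$

By induction, $\partial_t^nu(0)=u^{(n)}$ for all $n$. A fixed point $u=U$ solves the nonlinear problem, because $\mathbb P((\operatorname{curl}u)\times u)=\mathbb P(u\cdot\nabla u)$ and $\mathbb Pj_F=0$.

### A.2 Estimates of all orders

Let $\mathcal N_s=[u]_s^2+[h]_s^2$. We claim that, for $s\ge3$,

$$\mathcal N_s(t)\le C_s\mathcal N_s(0)+\int_0^tQ_s\big(\mathcal N_{s'}+[U]_{s'}^2\big)\big(1+\mathcal N_s+[U]_s^2\big)\,dt',\tag{A.3}$$

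where $Q_s$ is a continuous nondecreasing function.

For $h$, perform the unweighted energy estimate on all derivatives of (3.5) of order at most $s$, with $U$ in place of $u$. The commutators are bounded by (A.1), and the boundary term at $z=0$ has a favorable sign. On $\Gamma$ we use Lemma 3.3:

- the terms with $l=1$ have traces bounded by $C[U]_s$;
- the products with $l\ge2$ contain at most $s-2$ derivatives in total, so their $H^1(\Omega)$ norms, and hence their traces, are bounded by $C[U]_{s-1}^l$.

For $u$, estimate (3.7) shows that $[u]_s$ is equivalent to $[\omega]_{s-1}+\sum_{j\le s}\|\partial_t^ju\|$. The vorticity solves
$$\partial_t\omega+U\cdot\nabla\omega=\omega\cdot\nabla U+\operatorname{curl}E.$$
Its energy estimate has no boundary term and closes by (A.1).

Finally, apply $\partial_t^j$ to (A.2) and test with $y=\partial_t^ju$. The only term not covered by (A.1) is
$$\int\big((\operatorname{curl}y)\times U\big)\cdot y\,dx=\int(y\cdot\nabla U)\cdot y\,dx,$$
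and it is bounded by $C[U]_3\|y\|^2$. This proves (A.3).

### A.3 Existence, uniqueness and continuation

Start from any $U^0\in\mathcal A_T$ and iterate the map $U\mapsto u$. The numbers $\mathcal N_s(0)$ are the same at every step.

For small $T$, estimate (A.3) with $s=3$ and a continuity argument bound $\mathcal N_3$ on $[0,T]$, uniformly along the iteration. Then $\partial_tu$ is uniformly bounded. Since $\|u_0\|_{L^\infty}<r$, the iterates remain in $\mathcal A_T$ once $T$ is reduced further.

For $s\ge4$ we have $s'=s-1$, so (A.3) is linear in the norms of order $s$. Induction on $s$ and Grönwall's lemma, applied to the maximum over the first $n$ iterates, give uniform bounds of every order on the same interval $[0,T]$.

Consider now two inputs, and denote the differences by $\delta U,\delta u,\delta h$. The function $\delta h$ has zero initial and incoming data. The $L^2$ energy estimates give
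$$\frac d{dt}\big(\|\delta u\|^2+\|\delta h\|^2\big)\le C\big(\|\delta u\|^2+\|\delta h\|^2+\|\delta U\|^2\big),$$
where $C$ depends on the $C^1$ bounds and on the velocity supports. Iterating this inequality shows that the sequence converges in $C([0,T];L^2)$. By the uniform bounds it converges in $C^\infty$, and the limit is a smooth solution. The same inequality with $\delta U=\delta u$ proves uniqueness.

Suppose finally that $N\le1$ and $\sup\|u\|_{L^\infty}<r$ on a bounded interval $[0,T^*)$. Equations (3.5) and (3.6) bound $(\partial_t^ju,\partial_t^jh)$ in $H^{3-j}$, successively for $j=1,2,3$. Hence $\mathcal N_3$ is bounded. By (A.3) with $U=u$, so is every $\mathcal N_s$.

The solution therefore extends smoothly to $t=T^*$. Its value there is a compatible datum for the switch $\chi(T^*+\cdot)$, with $f(T^*)$ supported in $\mathcal D$ and $\|u(T^*)\|_{L^\infty}<r$. The local construction continues it beyond $T^*$, and all time derivatives match at $T^*$. ∎
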